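\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks, breaklinks, linkcolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\renewcommand{\c}{\mathfrak c}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak {gl}}
\newcommand{\m}{\mathfrak m}
\renewcommand{\u}{\mathfrak u}
\renewcommand{\b}{\mathfrak b}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\height}{ht}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{assm}[equation]{Assumption}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Centralizers for the coadjoint action]
{On centralizers for the coadjoint action of maximal unipotent subgroups}
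\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $U$ be the unipotent radical of a Borel subgroup $B$ of a simple algebraic
group in good characteristic, and let $\u = \Lie U$. Goodwin, Mosch and R\"ohrle
showed that $U$ acts with separable orbit maps and connected centralizers on the
quotients of $\u^*$ that satisfy a compatibility condition. We deduce both
statements from a single matrix identity, which shows directly that each centralizer
is a linear subspace in suitable coordinates on $U$. The argument is elementary. It
needs no compatibility condition, and so applies to every $B$-module quotient of
$\u^*$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix an algebraically closed field $k$ and a group $G$ over $k$ which is either a
simple algebraic group or $\GL_n(k)$. The characteristic $p$ of $k$ is taken to be
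zero or good for $G$. Choose a Borel subgroup $B$ with unipotent radical $U$, and
write $\u \subseteq \b \subseteq \g$ for the Lie algebras of
$U \subseteq B \subseteq G$.

The coadjoint module $\u^*$ is isomorphic to $\g/\b$; see \S\ref{subsec:proj}. Its
$B$-module quotients are therefore the spaces $\g/\m$, with $\m$ a $B$-submodule of
$\g$ containing $\b$. We prove two theorems about the action of $U$ on these spaces.

\begin{thm}
\label{thm:sep}
For every $B$-submodule $\m$ of $\g$ containing $\b$ and every $X \in \g$, the
morphism $u \mapsto u \cdot X + \m$ from $U$ onto the orbit of $X + \m$ in $\g/\m$
is separable.
\end{thm}

\begin{thm}
\label{thm:conn}
For every $B$-submodule $\m$ of $\g$ containing $\b$ and every $X \in \g$, the group
$C_U(X+\m)$ is connected. Indeed, as a variety it is an affine space.
\end{thm}

Separability and connectedness are the main theorems of Goodwin, Mosch and R\"ohrle
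\cite[Thms.\ 1.1, 1.2]{GMR}, who use them as the basis for their parametrization of
coadjoint orbits and their machine computations. They assume in addition that $\m$
is \emph{compatible} with a faithful $G$-module $V$. Roughly, this means that $\m$
is a direct summand of a submodule of $\gl(V)$ for a Borel subgroup of $\GL(V)$; see
\cite[Def.\ 2.3]{GMR}. They observe that the condition can always be met in
classical types, and leave open whether it can in exceptional types
\cite[Rem.\ 2.5]{GMR}. Theorems \ref{thm:sep} and \ref{thm:conn} show that the
conclusions hold either way. The corresponding results for quotients of $\u$ are
earlier and are due to Goodwin \cite{GOconj, GOspring}; the proof below covers them
too, see Remark \ref{rem:adjoint}.

The proof in \cite[\S 3]{GMR} has three stages. Separability is first established
for a maximal unipotent subgroup of $\GL(V)$. It is then transferred to $U$ by
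comparing tangent spaces, in the manner of Richardson \cite{Ri} and
Springer--Steinberg \cite{SS}. Finally, the Springer isomorphism $\phi$ of Bardsley
and Richardson \cite[\S 9]{BR} is shown to map $C_U(X+\m)$ into $\c_\u(X+\m)$, and
equality follows from separability by counting dimensions.

We keep the map $\phi$ and obtain this equality in one step. Let
$\pi : \gl(V) \to \g$ be the projection given by the trace form, so that
$\phi(u) = \pi(u-1)$, and put $\theta_u(Y) = \pi(Yu)$ for $Y \in \g$. Then
\[
\theta_u(uXu^{-1} - X) = [\phi(u), X].
\]
Consideration of weights shows that, for $u \in U$, the operator $\theta_u$ is
unipotent and preserves $\m$. So $u$ fixes $X + \m$ exactly when $\phi(u)$
annihilates it, and both theorems follow. The first two stages above are not needed,
nor is the construction of compatible submodules. We also make no use of the theorem
that $\phi$ identifies the unipotent and nilpotent varieties, since on $U$ the map
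$\phi$ is just a triangular change of coordinates.

Several of the ingredients are borrowed. The formula
$\phi(C_U(X+\m)) = \c_\u(X+\m)$, and the idea of multiplying by $u$ and then
projecting to $\g$, come from the proof of \cite[Thm.\ 1.2]{GMR}. There the product
is taken modulo a submodule of $\gl(V)$, and only one inclusion is obtained from it.
The operator $\theta_u$ is the differential of $\phi$ at $u$. For real and complex
groups, Kostant and Michor \cite[Prop.\ 2.5]{KM} use what amounts to the identity
above to show that $u$ and $\phi(u)$ have the same centralizer in $\g$ when this
differential is invertible. That Springer isomorphisms respect the $B$-submodules of
$\u$ is the theme of \cite{GOspring}. What we add is that $\theta_u$ preserves every
$B$-submodule containing $\b$, so that the Kostant--Michor argument can be run
modulo $\m$, in any good characteristic.

Section \ref{sec:prelim} contains two standard lemmas, with proofs. The theorems are
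proved in Section \ref{sec:coad}, and Section \ref{sec:finite} gives a consequence
over finite fields. We do not revisit the computations of \cite{GMR}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
\label{subsec:notation}

Choose a maximal torus $T$ of $B$. Let $\Phi = \Phi^+ \cup \Phi^-$ be the root
system, with $\Phi^+$ the set of roots of $B$, and let $(\,,)$ be an inner product
on its real span that is invariant under the Weyl group. For characters
$\lambda,\mu$ of $T$, we write $\lambda \le \mu$ if $\mu - \lambda$ is a sum of
simple roots, possibly empty; the number of summands is $\height(\mu-\lambda)$. The
$\lambda$-weight space of a $T$-module $M$ is $M_\lambda$. Thus $\g_0 = \Lie T$, and
$\b = \bigoplus_{\mu \ge 0} \g_\mu$.

For a $B$-submodule $\m$ of $\g$ and $X \in \g$, we set
\[
C_U(X+\m) = \{u \in U \mid u \cdot X - X \in \m\}, \qquad
\c_\u(X+\m) = \{Y \in \u \mid [Y,X] \in \m\}.
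\]

\subsection{Submodules containing $\b$}
\label{subsec:submodules}

The structure constants of a Chevalley basis attached to pairs of roots whose sum is
a root are $\pm 1$, $\pm 2$ or $\pm 3$. Here $\pm 2$ occurs only when there are two
root lengths, and $\pm 3$ only in type $G_2$; see \cite[\S 25]{Hu}. As $p$ is zero
or good, it follows that
\begin{equation} \label{e:bracket}
[\g_\alpha,\g_\beta] = \g_{\alpha+\beta}
\quad \text{whenever } \alpha,\ \beta,\ \alpha+\beta \in \Phi.
\end{equation}

\begin{lem}
\label{lem:upper}
Let $\m \supseteq \b$ be a $B$-submodule of $\g$. If $\lambda$ is a weight of $\m$
and $\mu \ge \lambda$, then $\g_\mu \subseteq \m$.
\end{lem}

\begin{proof}
Since $\b \subseteq \m$, we may suppose that $\mu \in \Phi^-$. Then
$\lambda \in \Phi^-$, and the line $\g_\lambda$ lies in $\m$. We use induction on
$\height(\mu-\lambda)$, and may suppose that $\mu \ne \lambda$. As
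$(\mu-\lambda,\mu-\lambda) > 0$, some simple root $\alpha$ occurring in
$\mu - \lambda$ has $(\mu-\lambda,\alpha) > 0$. So $(\lambda,\alpha) < 0$ or
$(\mu,\alpha) > 0$. Both $\lambda+\alpha$ and $\mu-\alpha$ lie between $\lambda$ and
$\mu$, and so are nonzero. Hence one of them is a root \cite[Lem.\ 9.4]{Hu}.

If $\lambda + \alpha$ is a root, then
$\g_{\lambda+\alpha} = [\g_\alpha,\g_\lambda] \subseteq \m$ by \eqref{e:bracket},
and induction applies to $\lambda+\alpha \le \mu$. If $\mu-\alpha$ is a root, then
$\g_{\mu-\alpha} \subseteq \m$ by induction, and
$\g_\mu = [\g_\alpha,\g_{\mu-\alpha}] \subseteq \m$.
\end{proof}

\subsection{The projection onto $\g$}
\label{subsec:proj}

The central quotient map from $G$ to its adjoint group sends each root subgroup
isomorphically onto a root subgroup \cite[\S 22]{Bo}. It therefore identifies the
groups $U$, and the modules $\u$ and $\g/\b$ with their $B$-submodules, for the two
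groups. So Theorems \ref{thm:sep} and \ref{thm:conn} depend only on $\Phi$ and $k$.
As in \cite[\S 2.2]{GMR}, this lets us work under the following assumption.

\begin{assm} \label{assm:trace}
$G$ is a closed subgroup of some $\GL(V)$, and the form $(A,A') \mapsto \tr(AA')$ on
$\gl(V)$ is nondegenerate on $\g$.
\end{assm}

Indeed, in type $A$ we take $G = \GL(V)$. In types $B$, $C$ and $D$ we have
$p \ne 2$, and take $G = \SO(V)$ or $\Sp(V)$. Then $\gl(V)$ is the orthogonal direct
sum of $\g$ and the space of self-adjoint operators. In exceptional types we take
$G$ adjoint and $V = \g$, and use the classical fact that the Killing form of an
exceptional Lie algebra is nondegenerate in good characteristic; see \cite{Ri} or
\cite[Ch.\ I, Lem.\ 5.3]{SS}.

Assumption \ref{assm:trace} is in force from now on. The annihilator of $\u$ in $\g$
under the trace form is $\b$, which gives the isomorphism $\u^* \cong \g/\b$. Let
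$\pi : \gl(V) \to \g$ be the orthogonal projection. It is a map of $G$-modules, $G$
acting by conjugation, and hence also of $\g$-modules. So $\pi$ preserves
$T$-weights, is the identity on $\g$, and satisfies
\begin{equation} \label{e:equiv}
\pi([A,X]) = [\pi(A),X] \quad \text{for } A \in \gl(V),\ X \in \g.
\end{equation}

\subsection{Coordinates on $U$}
\label{subsec:coords}

Following \cite[\S 9]{BR}, define $\phi(u) = \pi(u-1)$ for $u \in U$.

\begin{lem}
\label{lem:phi}
\leavevmode
\begin{itemize}
\item[(i)] If $u \in U$, then $u - 1 \in \bigoplus_{\mu > 0} \gl(V)_\mu$.
\item[(ii)] The map $\phi$ is an isomorphism of varieties from $U$ onto $\u$.
\end{itemize}
\end{lem}

\begin{proof}
For $\beta \in \Phi^+$, let $x_\beta : k \to U$ parametrize the root subgroup, so
that $t x_\beta(a) t^{-1} = x_\beta(\beta(t)a)$ for $t \in T$. The matrix
$x_\beta(a)$ is a polynomial $1 + a e_\beta + \cdots$ in $a$, where $e_\beta$ spans
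$\g_\beta$. By the conjugation formula, its coefficient of $a^j$ has weight
$j\beta$.

Fix an ordering of $\Phi^+$. Writing $u = \prod_\beta x_\beta(a_\beta)$ identifies
$U$ with the affine space with coordinates $a_\beta$ \cite[14.4]{Bo}. Multiplying
out gives a finite sum
\[
u - 1 = \sum_{\beta \in \Phi^+} a_\beta e_\beta
      + \sum_{J} \Big(\prod_\beta a_\beta^{j_\beta}\Big) E_J,
\]
where $J = (j_\beta)$ runs over tuples of nonnegative integers with
$\sum j_\beta \ge 2$, and $E_J$ is a constant matrix of weight $\sum j_\beta \beta$.
This proves (i).

Now $\pi(E_J) = 0$ unless $\sum j_\beta\beta$ is a positive root $\gamma$. In that
case $\pi(E_J) \in k e_\gamma$, and each $\beta$ with $j_\beta > 0$ has smaller
height than $\gamma$. Hence
\[
\phi(u) = \sum_{\gamma \in \Phi^+} (a_\gamma + P_\gamma)\, e_\gamma,
\]
with $P_\gamma$ a polynomial in the $a_\beta$ with
$\height \beta < \height \gamma$. Solving for the $a_\gamma$ in order of increasing
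height gives a polynomial inverse to $\phi$, which proves (ii).
\end{proof}

\section{The action of $U$ on quotients of $\u^*$}
\label{sec:coad}

Throughout this section $\m \supseteq \b$ is a $B$-submodule of $\g$, and
$X \in \g$. For $u \in U$, define a linear map
\[
\theta_u : \g \to \g, \qquad \theta_u(Y) = \pi(Yu),
\]
the product $Yu$ being taken in the matrix algebra $\gl(V)$.

\begin{lem}
\label{lem:theta}
For $u \in U$ and $Y \in \g$, we have $\theta_u(Y) \in \m$ if and only if
$Y \in \m$.
\end{lem}

\begin{proof}
Weights add under matrix multiplication and are preserved by $\pi$. So for
$Z \in \g_\lambda$, Lemma \ref{lem:phi}(i) gives
\[
\theta_u(Z) - Z = \pi(Z(u-1)) \in \bigoplus_{\mu > \lambda} \g_\mu .
\]
Thus $\theta_u - \id$ is nilpotent, and $\theta_u$ is invertible. As $\m$ is spanned
by weight vectors, the same formula and Lemma \ref{lem:upper} show that
$\theta_u(\m) \subseteq \m$. Therefore $\theta_u(\m) = \m$, and the lemma follows.
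\end{proof}

\begin{prop}
\label{prop:main}
The map $\phi$ restricts to an isomorphism of varieties from $C_U(X+\m)$ onto the
vector space $\c_\u(X+\m)$.
\end{prop}

\begin{proof}
For $u \in U$, we have by \eqref{e:equiv} that
\begin{equation} \label{e:key}
\theta_u(uXu^{-1} - X) = \pi(uX - Xu) = \pi([u-1,X]) = [\phi(u),X].
\end{equation}
By Lemma \ref{lem:theta}, it follows that $u \cdot X - X \in \m$ if and only if
$[\phi(u),X] \in \m$. That is, $C_U(X+\m) = \phi^{-1}(\c_\u(X+\m))$. Now apply Lemma
\ref{lem:phi}(ii).
\end{proof}

Both theorems can be read off from the proposition.

\begin{proof}[Proof of Theorem \ref{thm:sep}]
The differential at $1$ of the orbit map is $Y \mapsto [Y,X] + \m$, with kernel
$\c_\u(X+\m)$. By Proposition \ref{prop:main}, its rank is
\[
\dim \u - \dim \c_\u(X+\m) = \dim U - \dim C_U(X+\m),
\]
which is the dimension of the orbit. Since orbits are smooth, the differential maps
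onto the tangent space of the orbit, and this is equivalent to separability
\cite[Prop.\ 6.7]{Bo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
By Proposition \ref{prop:main}, $C_U(X+\m)$ is isomorphic as a variety to a vector
space.
\end{proof}

\begin{rem}
\label{rem:adjoint}
The hypothesis $\m \supseteq \b$ entered only through Lemma \ref{lem:upper}. That
lemma also holds for any $B$-submodule $\m$ of $\u$: in this case $\lambda$ and
$\mu$ may be taken in $\Phi^+$, and the induction is unchanged. So Proposition
\ref{prop:main} holds for such $\m$ too. Taking $X \in \u$, we recover the
separability of orbit maps and the connectedness of centralizers for the action of
$U$ on $\u/\m$, proved in \cite{GOconj, GOspring}.
\end{rem}

\section{Counting points in orbits of $U(q)$}
\label{sec:finite}

Suppose that $G$ is split over $\F_q$, with $T$ a split torus and $B$ defined over
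$\F_q$. Every $B$-submodule $\m \supseteq \b$ of $\g$ is a sum of weight spaces of
$\g$, and so is defined over $\F_q$. For $\m = \b$, the orbit size below was found
in \cite[Prop.\ 4.1]{GMR} by way of minimal representatives. Proposition
\ref{prop:main} gives it directly for all $\m$.

\begin{prop}
Let $\m \supseteq \b$ be a $B$-submodule of $\g$, let $X \in \g(q)$, and let $d$ be
the dimension of the $U$-orbit of $X + \m$. Then the $U(q)$-orbit of $X+\m$ has
$q^d$ elements.
\end{prop}

\begin{proof}
The reduction in \S\ref{subsec:proj} can be carried out over $\F_q$, using the split
forms of the groups listed there. Then $\pi$ and $\phi$ are defined over $\F_q$. By
Proposition \ref{prop:main}, $\phi$ maps the centralizer of $X+\m$ in $U(q)$
bijectively onto the $\F_q$-points of $\c_\u(X+\m)$. This vector space is defined
over $\F_q$ and has dimension $\dim U - d$. So the centralizer has order
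$q^{\dim U - d}$, while $|U(q)| = q^{\dim U}$.
\end{proof}

\end{document}
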